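# Instance-Optimal Pricing Query Complexity of Multiplicative Revenue Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller wants a price that earns a $(1-\varepsilon)$ fraction of the optimal revenue from a buyer with an unknown regular value distribution. The seller sees one value and afterwards only purchase decisions at posted prices. Tang, Wang and Zhang found the worst-case number of such pricing queries up to polylogarithmic factors, and Jin, Tang, Wang and Zhang found it up to a constant.

We determine the complexity of *every individual* regular distribution up to an absolute constant. If the sale probabilities of the near-optimal prices range from $q^-$ to $q^+$, then
$$\Theta\left(\frac{1-q^-+\varepsilon}{\varepsilon^2q^+}\,\log\frac1\delta\right)$$
queries are necessary and sufficient for confidence $1-\delta$. One algorithm attains this bound on all regular distributions without knowing $q^-$ or $q^+$. We also determine the sample complexity and the query–sample tradeoff of each distribution, and the worst-case query complexity when values are known to lie in $[1,H]$.

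## 1 Introduction

A seller who does not know the buyer's value distribution must learn a price from data. When the data are sampled values, the worst-case cost is well understood (Dhangwatnotai et al., 2015; Cole and Roughgarden, 2014; Huang et al., 2018). Paes Leme et al. (2023) introduced the question for sellers who see only whether posted prices are accepted, with additive error on $[0,1]$.

Tang, Wang and Zhang (2026) took up multiplicative error. Their main theorem uses $O(\gamma^{-1}\varepsilon^{-2}\log(1/\delta)\log^4(r/\varepsilon\ell))$ queries, given a search interval $[\ell,r]$ and a lower bound $\gamma$ on the relevant sale probabilities. After one sample, it yields $\widetilde O(\varepsilon^{-3})$ queries for regular distributions and $\widetilde O(\varepsilon^{-2})$ for monotone hazard rate (MHR) distributions. Jin et al. (2026) sharpened these to $\Theta(\varepsilon^{-3}\log\frac1\delta)$ and $\Theta(\varepsilon^{-2}\log\frac1\delta)$.

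These rates are set by the hardest member of each class. They leave open what a given distribution costs, and whether a seller can pay only that cost without knowing the distribution. We answer both questions.

Formally, values are drawn independently from a distribution $F$ on $(0,\infty)$. Write
$$q(p)=\Pr[v\ge p],\qquad \mathsf{Rev}(p)=p\,q(p),\qquad \mathsf{Opt}=\sup_p\mathsf{Rev}(p).$$
A price is *$\varepsilon$-optimal* if it earns at least $(1-\varepsilon)\mathsf{Opt}$. A *query* at $p$ reveals $\mathbf 1\{v\ge p\}$ for a fresh value $v$, and a *sample* reveals a fresh value. An algorithm acts adaptively and decides when to stop. It is *$(\varepsilon,\delta)$-sound* if, on every regular distribution, it returns a price that is not $\varepsilon$-optimal with probability at most $\delta$.

**Scale hints.** No fixed number of queries can locate an arbitrary scale, so we adopt the two hints of Tang et al. (2026).

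- **Value-range hint:** the support is known to lie in $[1,H]$.
- **One-sample hint:** one sample is available before the queries begin.

### 1.1 Our Contributions

Let $q^-$ and $q^+$ be the infimum and supremum of $q(p)$ over the $\varepsilon$-optimal prices of $F$. Define
$$\mathsf Q_\varepsilon(F)=\frac{1-q^-+\varepsilon}{\varepsilon^2\,q^+},\qquad \mathsf S_\varepsilon(F)=\frac{q^+-q^-+\varepsilon}{(\varepsilon\,q^+)^2}.$$
Both are $\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-3})$. Throughout, $\varepsilon\le 1/10$ and $\delta\le1/2$, logarithms are in base 2, and hidden constants are absolute. The lower bounds assume $\delta\le1/10$ and $\varepsilon\le\varepsilon_0$ for an absolute constant $\varepsilon_0$.

**Theorem 1.1** (Informal version of Theorem 4.3 and Corollary 5.2). *With the one-sample hint, a single sound algorithm uses $O(\mathsf Q_\varepsilon(F)\log\frac1\delta)$ queries on every regular $F$. Every sound algorithm needs $\Omega(\mathsf Q_\varepsilon(F)\log\frac1\delta)$ queries on every regular $F$.*

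In particular, if some $\varepsilon$-optimal price sells with probability $\gamma$, then $O(\gamma^{-1}\varepsilon^{-2}\log\frac1\delta)$ queries suffice, and the algorithm is not told $\gamma$. The cost can also be far below $\varepsilon^{-2}$, as Table 1 shows.

| Distribution | Class | Worst-case query rate of the class | $\mathsf Q_\varepsilon$ | $\mathsf S_\varepsilon$ |
|---|---|---|---|---|
| Uniform on $[2,3]$ | MHR | $\varepsilon^{-2}$ | $\varepsilon^{-1}$ | $\varepsilon^{-1}$ |
| Uniform on $[1,2]$ | MHR | $\varepsilon^{-2}$ | $\varepsilon^{-3/2}$ | $\varepsilon^{-3/2}$ |
| Exponential | MHR | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ | $\varepsilon^{-3/2}$ |
| $q(p)=\min\{1,p^{-2}\}$ | regular | $\varepsilon^{-3}$ | $\varepsilon^{-1}$ | $\varepsilon^{-1}$ |
| $q(p)=(1+p)^{-2}$ | regular | $\varepsilon^{-3}$ | $\varepsilon^{-2}$ | $\varepsilon^{-3/2}$ |
| $q(p)=\min\{1,p^{-1}\}$ | regular | $\varepsilon^{-3}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |
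| $q(p)=(1+p)^{-1}$ | regular | $\varepsilon^{-3}$ | $\varepsilon^{-3}$ | $\varepsilon^{-3}$ |

*Table 1. Orders of magnitude, without the common factor $\log\frac1\delta$. The third column is due to Jin et al. (2026).*

**Theorem 1.2** (Informal version of Theorems 4.4 and 5.1). *For every regular $F$, a sound algorithm can finish with $m$ queries and $n\ge1$ samples if and only if, up to a constant factor,*
$$\frac m{\mathsf Q_\varepsilon(F)}+\frac n{\mathsf S_\varepsilon(F)}\ \ge\ \log\frac1\delta .$$

Thus the sample complexity of $F$ is $\Theta(\mathsf S_\varepsilon(F)\log\frac1\delta)$, and mixing the two sources never saves more than a constant factor. Jin et al. (2026) proved the worst-case form of this threshold behavior. Maximizing our upper bounds over $F$ recovers theirs for regular and MHR distributions, with one algorithm that is not told the class.

**Theorem 1.3** (Informal version of Theorems 4.2 and 5.4). *With the value-range hint and $H\ge2$, the worst-case query complexity is*

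- *$\Theta(\varepsilon^{-2}\min\{H,\varepsilon^{-1}\}\log\frac1\delta+\log\log H)$ for regular distributions;*
- *$\Theta(\varepsilon^{-2}\log\frac1\delta+\log\log H)$ for MHR distributions.*

The upper bounds of Tang et al. (2026) are $H\varepsilon^{-2}$ and $\varepsilon^{-2}$, each multiplied by $\log^4(H/\varepsilon)\log\frac1\delta$. Their stated $\Omega(H\varepsilon^{-2})$ lower bound needs the restriction $H=O(1/\varepsilon)$; see Section 5.2.

Our proofs work with the reciprocal of the revenue as a function of the reciprocal of the price, which is convex. The algorithm tracks the sublevel sets of this function at accuracies $\eta$ that halve down to $\varepsilon$. Convexity makes the cost at accuracy $\eta$ at most an $\varepsilon/\eta$ fraction of the cost at accuracy $\varepsilon$, up to a constant. This is why adapting to $F$ loses no logarithmic factor. For the lower bound, we clip the derivative of the same function in two ways. This produces two regular distributions close to $F$ that share no $\varepsilon$-optimal price.

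The instance-wise lower bound concerns algorithms that are sound on regular distributions. An algorithm promised an MHR input might do better on particular instances. We do not treat irregular distributions.

### 1.2 Further Related Works

**Instance-dependent pricing.** The closest instance-dependent work is by Dai, Lin and Slivkins (2026), who study menus and interval queries on $[0,1]$ with additive error. Their phased elimination algorithm has a cost governed by the width of the near-optimal region, up to logarithmic factors. They also prove regret lower bounds around every instance using two decoy distributions. Our sample bound is a multiplicative, logarithm-free analogue of their upper bound for regular distributions, and we also use two decoys. Ours must remain regular, and must control the information in a posted price as well as in a sample.

**Noisy convex optimization.** Sublevel sets describe the local difficulty of convex problems in Zhu et al. (2016) and Cai et al. (2023). Carpentier et al. (2026) removed the logarithmic factor from the one-dimensional zeroth-order rate. Like them, we give smaller failure probabilities to the cheap early epochs. Breuer et al. (2026) show that in the standard convex bandit model, finding an $\varepsilon$-optimal point costs order $\varepsilon^{-2}$ on every instance. Pricing differs because the noise depends on the sale probability.

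**Scale estimation.** Jin et al. (2026) also begin with a constant-factor estimate of $\mathsf{Opt}$ from $O(\log\frac1\delta)$ queries. Ours uses the noisy binary search of Karp and Kleinberg (2007), in the form given by Gretta and Price (2024).

## 2 Preliminary

**Distribution classes.** We use the standard convexity form of the two assumptions (see Ewerhart, 2013).

**Definition 2.1.** $F$ is *regular* if $g=1/q:(0,\infty)\to[1,\infty]$ is convex. It is *MHR* if $-\ln q$ is convex.

Every MHR distribution is regular. For a smooth positive density, the virtual value $p-g/g'$ has derivative $gg''/(g')^2$, so this is the usual notion of regularity. An atom at the top of the support is allowed, as in the hard instances of Tang et al. (2026).

Since $g(0^+)=1$, convexity implies that
$$(g(p)-1)/p\ \text{ is nondecreasing in } p. \tag{1}$$
In particular, $0<\mathsf{Opt}<\infty$.

**Lemma 2.2** (see Huang et al., 2018). *An MHR distribution has an optimal price with sale probability $q^*\ge1/e$. A price with sale probability $q$ earns at most $(1-(q-q^*)^2/4)\,\mathsf{Opt}$.*

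**Additional notations.** For regular $F$ and $y>0$, let
$$h(y)=\frac{\mathsf{Opt}}{\mathsf{Rev}(\mathsf{Opt}/y)}\in[1,\infty],\qquad\text{so that}\qquad q(\mathsf{Opt}/y)=\frac y{h(y)} .$$
Set $h(0)=\lim_{y\downarrow0}h(y)$.

**Lemma 2.3.** *The function $h$ is convex and lower semicontinuous, and it attains its minimum $1$ at some $y^*\in[0,1]$. The function $h(y)-y$ is nonnegative and nonincreasing. For $t\ge1$,*
$$q(t\,\mathsf{Opt})\le\frac1t,\qquad q(\mathsf{Opt}/t)\ge\frac t{t+1}. \tag{2}$$

For $\eta>0$, write $J_\eta=\{y\ge0:h(y)\le1+\eta\}=[a_\eta,b_\eta]$. Define
$$w_\eta=b_\eta-a_\eta,\qquad u_\eta=1+\eta-a_\eta,\qquad Q(\eta)=\frac{u_\eta}{b_\eta\eta^2},\qquad S(\eta)=\frac{w_\eta}{(b_\eta\eta)^2}.$$

**Lemma 2.4.** *Let $0<\eta\le1$ and $\rho\ge1$.*

*(a) We have $a_\eta\le1$, $\ \eta\le w_\eta\le b_\eta\le1+\eta$, $\ w_\eta\le u_\eta$, and $\frac1{4\eta}\le S(\eta)\le Q(\eta)\le 2\eta^{-3}$.*

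*(b) Replacing $\eta$ by $\rho\eta$ multiplies each of $w_\eta,b_\eta,u_\eta$ by a factor in $[1,\rho]$.*

*(c) Both $Q(\rho\eta)/Q(\eta)$ and $S(\rho\eta)/S(\eta)$ lie in $[\rho^{-4},\rho^{-1}]$.*

*(d) We have $Q(\varepsilon)=\Theta(\mathsf Q_\varepsilon(F))$, $S(\varepsilon)=\Theta(\mathsf S_\varepsilon(F))$ and $q^+\ge\varepsilon$.*

Lemmas 2.3 and 2.4 are proved in Appendix B.

## 3 A Unified Algorithm for Queries and Samples

Algorithm 1 takes a constant-factor estimate of $\mathsf{Opt}$, which Section 4 supplies. It runs in *query mode* or in *sample mode*.

**Theorem 3.1.** *Let $F$ be regular and $\mathsf{Opt}/24\le R\le\mathsf{Opt}$. With probability at least $1-\delta$, Algorithm 1 returns an $\varepsilon$-optimal price after $O(\mathsf Q_\varepsilon(F)\log\frac1\delta)$ queries in query mode, or after $O(\mathsf S_\varepsilon(F)\log\frac1\delta)$ samples in sample mode.*

**Algorithm overview.** The algorithm keeps an interval $[A,B]$ of reciprocal prices. Each epoch estimates the revenue on a grid of constant size and shrinks the interval around the competitive points. Each grid point $x$ has a *coin*:

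- In query mode, post the price $1/x$. The coin shows heads if the buyer accepts.
- In sample mode, draw values until one is at least $1/B$. The coin shows heads if that value is at least $1/x$.

The number of flips is based on the bias that the coin would need for $1/x$ to be optimal, rather than on its actual bias. Prices that rarely sell are therefore discarded without being estimated to small relative error.

> **Algorithm 1.** Input: $\varepsilon$, $\delta$, $R$ and the mode.
>
> 1. Set $M=1536$ and $[A,B]=[0,2/R]$. Let $k$ be the largest integer with $2^k\varepsilon\le1/8$.
> 2. For $j=k,k-1,\dots,0$:
>    - Set $\eta=2^j\varepsilon$, $L=\ln(2^{j+3}M/\delta)$, $s=(B-A)/M$ and $G=\{A+s,\dots,A+Ms\}$.
>    - For each $x\in G$, set $t_x=xR$ in query mode and $t_x=x/B$ in sample mode. Flip the coin of $x$
>    $$n_x=\left\lceil192\,L\,\frac{(1-t_x)^++\eta}{t_x\,\eta^2}\right\rceil$$
>    times. Let $\hat r(x)$ be the fraction of heads divided by $x$.
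>    - Set $R\leftarrow(1-\eta)\max_{x\in G}\hat r(x)$. If $R=0$, return an arbitrary price.
>    - Let $T=\{x\in G:\hat r(x)\ge R\}$. Set $[A,B]\leftarrow[A,B]\cap[\min T-s,\ \max T+s]$.
> 3. Return $1/x$, where $x$ maximizes $\hat r$ in the last epoch.

### 3.1 Proving Theorem 3.1

The algorithm commutes with rescaling of values, so assume $\mathsf{Opt}=1$. Let $\Delta(x)=1-1/h(x)$ be the revenue loss of the price $1/x$. The coin of $x$ has bias $\kappa x(1-\Delta(x))$, where $\kappa=1$ in query mode and $\kappa=1/q(1/B)=h(B)/B$ in sample mode.

We show that the following invariant holds at the start of the epoch with accuracy $\eta$:

- **(I1)** $J_\eta\subseteq[A,B]$.
- **(I2)** $B-A\le Mw_{\eta/2}$.
- **(I3)** In query mode, $\max\{1/24,\,1-16\eta\}\le R\le1$.

The next two claims are proved in Appendix C. Both condition on a history in which the invariant holds at the start of epoch $j$.

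**Claim 3.2.** *With probability at least $1-2^{-j-2}\delta$, every $x\in G$ satisfies*
$$\left|\hat r(x)/\kappa-(1-\Delta(x))\right|\le(\eta+\Delta(x))/8. \tag{3}$$

**Claim 3.3.** *In query mode the epoch makes $O(L\,Q(\eta))$ queries. In sample mode it draws $O(L\,S(\eta))$ samples with probability at least $1-2^{-j-2}\delta$.*

*Proof of Theorem 3.1.* In the first epoch $\eta\in(1/16,1/8]$ and $B\in[2,48]$. Lemma 2.4(a) gives $J_\eta\subseteq[0,2]$ and $Mw_{\eta/2}\ge M/32=48$, so the invariant holds.

Now consider an epoch in which the invariant and (3) hold. Since $\Delta\le\eta/2$ on $J_{\eta/2}$, inequality (3) gives
$$\frac{\hat r(x)}\kappa\le1+\frac\eta8-\frac78\Delta(x)\quad(x\in G),\qquad \frac{\hat r(x)}\kappa\ge1-\frac{11\eta}{16}\quad(x\in G\cap J_{\eta/2}). \tag{4}$$
By (I1) and (I2), $J_{\eta/2}$ lies in $[A,B]$ and has length at least $s$, so it contains a grid point. The updated value of $R$ therefore satisfies
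$$1-\frac{27\eta}{16}\le\frac R\kappa\le1-\frac{7\eta}8. \tag{5}$$
This gives (I3) for the next accuracy $\eta/2$.

**Preserving (I1).** By (4) and (5), $T$ contains every grid point of $J_{\eta/2}$. The interval $J_{\eta/2}$ extends at most $s$ beyond its extreme grid points, so it lies in the new interval.

**Preserving (I2).** By (4) and (5), every $x\in T$ has $\Delta(x)\le29\eta/14$. As $\eta\le1/8$, this gives $h(x)-1=\Delta(x)/(1-\Delta(x))\le3\eta$. By Lemma 2.4(b), the new interval has length at most
$$w_{3\eta}+2w_{\eta/2}\le16w_{\eta/4}\le Mw_{\eta/4}.$$

**The output.** In the last epoch, (4) shows that the maximizer of $\hat r$ has $\Delta\le13\varepsilon/14$. The returned price is therefore $\varepsilon$-optimal.

**The cost.** The failure probabilities in the two claims sum to at most $\sum_{j\ge0}2^{-j-1}\delta=\delta$. If no failure occurs, Lemma 2.4(c) bounds the number of queries by
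$$\sum_{j=0}^kO\left(j+\log\tfrac1\delta\right)Q(2^j\varepsilon)\le Q(\varepsilon)\sum_{j\ge0}2^{-j}\,O\left(j+\log\tfrac1\delta\right)=O\left(Q(\varepsilon)\log\tfrac1\delta\right).$$
The same computation with $S$ in place of $Q$ bounds the number of samples. Lemma 2.4(d) completes the proof. ∎

## 4 Upper Bounds for Regular and MHR

It remains to find the initial estimate $R$. The next lemma does so from an arbitrary starting price, which we call the *anchor*.

**Lemma 4.1.** *Let $F$ be regular, let $p_0>0$ be any anchor, and put $D=|\log(p_0/\mathsf{Opt})|$. There is a procedure that, with probability at least $1-\delta$, returns $R\in[\mathsf{Opt}/24,\mathsf{Opt}]$ after $O(\log\frac1\delta+\log(2+D))$ queries.*

*Proof.* Suppose a price $p$ satisfies
$$q(p)\ge1/4\quad\text{and}\quad q(2p)\le3/4. \tag{6}$$
Then $\mathsf{Opt}\ge p/4$. Prices below $2p$ earn at most $2p$. For $p'\ge2p$, (1) gives $g(p')\ge p'/(6p)$, so $\mathsf{Rev}(p')\le6p$. Hence $R=p/4$ is a valid answer.

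To find such a price, run stages with $\ell=\ell_0,2\ell_0,4\ell_0,\dots$, where $\ell_0=\lceil\log(4/\delta)\rceil$. A stage has two steps.

1. Run the search of Lemma A.2 with failure probability $2^{-\ell}$ on the prices $p_02^i$, $|i|\le2^\ell$, in decreasing order. Cut it off at its budget of $O(\ell)$ queries. If it proposes adjacent prices $p$ and $2p$, go to step 2; otherwise go to the next stage.
2. Estimate $q(p)$ and $q(2p)$ with $O(\ell)$ fresh queries. By Hoeffding's inequality, both errors are at most $0.05$ with probability at least $1-2^{-\ell}$. Return $p/4$ if the estimates are at least $0.35$ and at most $0.65$, respectively.

When the estimates are accurate, any accepted $p$ satisfies (6). Once $2^\ell\ge D+2$, (2) shows that the hypothesis of Lemma A.2 holds. A successful search then gives $q(p)>0.4$ and $q(2p)<0.6$, and this proposal is accepted.

The failure probabilities sum to at most $4\cdot2^{-\ell_0}\le\delta$. The stage costs grow geometrically, so their total is $O(\ell_0+\log(2+D))$. ∎

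Below we run Lemma 4.1 and then Algorithm 1, each with failure parameter $\delta/3$. The combination is $(\varepsilon,\delta)$-sound for every anchor.

### 4.1 Value-Range Hint

**Theorem 4.2.** *With anchor $1$ and no samples, the algorithm returns an $\varepsilon$-optimal price for any regular $F$ after*
$$O\left(\mathsf Q_\varepsilon(F)\log\tfrac1\delta+\log(2+|\log\mathsf{Opt}|)\right)$$
*queries, with probability at least $1-\delta$. If $F$ is supported on $[1,H]$ with $H\ge2$, this is $O(\varepsilon^{-2}\min\{H,\varepsilon^{-1}\}\log\frac1\delta+\log\log H)$. If $F$ is also MHR, it is $O(\varepsilon^{-2}\log\frac1\delta+\log\log H)$.*

*Proof.* The first bound combines Lemma 4.1 and Theorem 3.1. On $[1,H]$ we have $1\le\mathsf{Opt}\le H$, and an optimal price sells with probability at least $1/H$. With Lemma 2.4(d), this gives $q^+\ge\max\{1/H,\varepsilon\}$. For MHR distributions, Lemma 2.2 gives $q^+\ge1/e$. ∎

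The first bound uses no hint, and the scale enters it only through an additive double logarithm. Stopping the algorithm at either of the other two bounds gives a fixed query budget.

### 4.2 One-Sample Hint

**Theorem 4.3.** *With a sample as the anchor, the algorithm returns an $\varepsilon$-optimal price for any regular $F$ after $O(\mathsf Q_\varepsilon(F)\log\frac1\delta)$ queries, with probability at least $1-\delta$.*

*Proof.* By (2), $D\le\log(6/\delta)$ with probability at least $1-\delta/3$. Lemma 4.1 then costs $O(\log\frac1\delta)$ queries. Apply Theorem 3.1. ∎

**Theorem 4.4.** *There is a sound algorithm that uses no queries and returns an $\varepsilon$-optimal price for any regular $F$ after $O(\mathsf S_\varepsilon(F)\log\frac1\delta)$ samples, with probability at least $1-\delta$.*

*There is also a sound algorithm that, given budgets of $m$ queries and $n\ge1$ samples, returns an $\varepsilon$-optimal price within those budgets with probability at least $1-\delta$ whenever*
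$$m/\mathsf Q_\varepsilon(F)+n/\mathsf S_\varepsilon(F)\ge C\log\tfrac1\delta,$$
*where $C$ is an absolute constant.*

*Proof.* For the first statement, follow the proof of Theorem 4.3. Simulate each query of Lemma 4.1 with a sample, and run Algorithm 1 in sample mode.

For the second, run the algorithm of Theorem 4.3 until it stops or exhausts its $m$ queries. In the latter case, run the sample-only algorithm from the same anchor, and abstain if it exhausts its samples. Give each run failure parameter $\delta/2$. One of the two fractions is at least $\frac C2\log\frac1\delta$, so one of the budgets is large enough. ∎

For MHR distributions, Lemma 2.2 gives $q^+\ge1/e$ and $q^+-q^-\le4\sqrt\varepsilon$. Hence $\mathsf Q_\varepsilon=O(\varepsilon^{-2})$ and $\mathsf S_\varepsilon=O(\varepsilon^{-3/2})$, the known worst-case rates.

**Remark 4.5 (expected cost).** The bounds of Theorem 4.3 and of the first part of Theorem 4.4 can also be met in expectation, by a standard parallel simulation (see Chen and Li, 2015). Run copies $i=1,2,\dots$ from one anchor with failure parameters $2^{-i}\delta$. Give copy $i$ one step in every $2^i$, and return the first answer. This algorithm is sound.

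Given the anchor, the copies are independent. Copy $i$ fails to stop within $i\tau$ of its own steps with probability at most $2^{-i}$, where $\tau=O(\mathsf Q_\varepsilon(F)\log\frac1\delta+\log(2+D))$. The expected cost is therefore at most $\sum_i2^ii\tau\prod_{j<i}2^{-j}=O(\tau)$. Finally, $\mathbb E\log(2+D)=O(1)$ by (2). The argument for samples is identical.

## 5 Lower Bounds for Regular and MHR

### 5.1 Every Regular Distribution

**Theorem 5.1.** *There is an absolute constant $c>0$ with the following property. Let $\varepsilon\le1/400$ and $\delta\le1/10$, and let $F$ be regular. Suppose an $(\varepsilon,\delta)$-sound algorithm, run on $F$, returns a price within $m$ queries and $n$ samples with probability at least $1/2$. Then*
$$\frac m{\mathsf Q_\varepsilon(F)}+\frac n{\mathsf S_\varepsilon(F)}\ge c\log\frac1\delta .$$
*Queries and samples may be interleaved adaptively. If $F$ is supported on $[1,H]$ and $\mathsf{Opt}\ge1+20\varepsilon$, soundness is needed only on regular distributions supported on $[1,H]$.*

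One sample contributes $1/\mathsf S_\varepsilon(F)=O(\varepsilon)$ to the left side. Together with Markov's inequality, this gives the following.

**Corollary 5.2.** *Let $\varepsilon\le\varepsilon_0$ and $\delta\le1/10$. With the one-sample hint, every sound algorithm needs $\Omega(\mathsf Q_\varepsilon(F)\log\frac1\delta)$ queries on every regular $F$, both in expectation and to finish with probability $1/2$.*

The theorem rests on the following construction.

**Lemma 5.3.** *For every regular $F$ and $\varepsilon\le1/400$, there are regular distributions $F_1,F_2$, with sale probabilities $q_1,q_2$, such that:*

1. *No price is $\varepsilon$-optimal for both $F_1$ and $F_2$.*
2. *$D_{\rm KL}(\mathrm{Bern}(q(p))\,\|\,\mathrm{Bern}(q_i(p)))=O(1/\mathsf Q_\varepsilon(F))$ for every price $p$ and $i=1,2$.*
3. *$D_{\rm KL}(F\,\|\,F_i)=O(1/\mathsf S_\varepsilon(F))$ for $i=1,2$.*
4. *If $F$ is supported on $[1,H]$ and $\mathsf{Opt}\ge1+20\varepsilon$, then $F_1$ and $F_2$ are supported on $[1,H]$.*

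*Proof of Theorem 5.1.* Cut the algorithm off before it exceeds either budget. Every price fails to be $\varepsilon$-optimal for $F_1$ or for $F_2$. So for some $i$, the event that the truncated algorithm returns a price that is not $\varepsilon$-optimal for $F_i$ has probability at least $1/4$ under $F$. By soundness, this event has probability at most $\delta$ under $F_i$. Lemma A.3 and parts 2 and 3 give the inequality. Part 4 gives the last statement. ∎

*Proof of Lemma 5.3.* For parts 1–3, rescale so that $\mathsf{Opt}=1$. Put $\eta=20\varepsilon\le1/20$ and drop the subscript $\eta$ from $a,b,w,u$. By Lemma 2.4(c) and (d), it suffices to bound the two divergences by $O(1/Q(\eta))$ and $O(1/S(\eta))$. Define
$$\sigma=\eta/w\le1,\qquad\lambda=\sigma/4,\qquad y_k=a+kw/4\quad(k=1,2,3).$$
Let $y_0=\inf\{y:h(y)<\infty\}\le a$, and let $h'$ be the right derivative of $h$ on $(y_0,\infty)$.

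**Slopes of $h$.** Lemma 2.3 gives $h'\le1$. Since $1\le h\le1+\eta$ on $[a,b]$, convexity gives $h'(y_1)\ge-4\sigma$ and $h'(y_3)\le4\sigma$. By continuity $h(b)=1+\eta$, and $h(a)=1+\eta$ if $a>y_0$. Comparing these values with $h(y^*)=1$ gives
$$h'\ge\sigma\ \text{ on }[b,\infty),\qquad h'\le-\sigma\ \text{ on }(y_0,a).$$

**Construction.** Clip the derivative in two ways:
$$\psi_1(y)=\begin{cases}\min\{h'(y),-\lambda\},&y<y_3,\\ h'(y),&y\ge y_3,\end{cases}\qquad \psi_2(y)=\begin{cases}h'(y),&y<y_1,\\ \max\{h'(y),\lambda\},&y\ge y_1.\end{cases}$$
Let $z_1=y_3$ and $z_2=\inf\{y>a:h'(y)\ge\lambda\}$. Both lie in $[a,b]$. The slope bounds show that, for $i=1,2$:

- $\psi_i$ is nondecreasing and at most $1$;
- $\psi_i=h'$ outside $[a,z_i]$, and $|\psi_i-h'|\le5\sigma$ everywhere;
- $\psi_i\le1/4$ on $(y_0,z_i)$.

Set
$$d_i(y)=\int_{[y,\infty)\cap(a,b)}(h'-\psi_i),\qquad h_i=h+d_i.$$
Then $h_i'=\psi_i$ almost everywhere on $(y_0,\infty)$. Also $d_i=0$ on $[z_i,\infty)$, and for $y\le z_i$,
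$$|d_i(y)|\le5\sigma\min\{z_i-y,\,w\}\le5\eta\le1/4. \tag{7}$$

**Regularity.** The function $d_i$ is Lipschitz, so $h_i$ is lower semicontinuous and is finite exactly where $h$ is. It is convex because $\psi_i$ is nondecreasing, and it is at least $3/4$ by (7). Since $\psi_i\le1$ and $h_i=h$ on $[b,\infty)$, the function $h_i(y)-y$ is nonnegative and nonincreasing.

It follows that $y/h_i(y)$ is right-continuous and nondecreasing, with limits $0$ and $1$. So $q_i(1/y)=y/h_i(y)$ defines a distribution $F_i$, under which the price $1/y$ earns $1/h_i(y)$. It is regular because $1/q_i(p)=p\,h_i(1/p)$ is convex.

**Proving part 1.** Note that $\lambda w/4=\eta/16$. For $y\le y_2$,
$$h_1(y)\ge h_1(y_3)+\eta/16,\qquad h_1(y_3)=h(y_3)\le1+\eta.$$
For $y\ge y_2$, using $d_2\le0$,
$$h_2(y)\ge h_2(y_1)+\eta/16,\qquad h_2(y_1)\le h(y_1)\le1+\eta.$$
In either case, the price $1/y$ earns at most a fraction
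$$\frac{1+\eta}{1+17\eta/16}=1-\frac\eta{16+17\eta}<1-\varepsilon$$
of the optimal revenue of the corresponding $F_i$.

**Proving part 2.** The sale probabilities at $1/y$ agree unless $y<z_i$ and $h(y)<\infty$. In that case put $t=z_i-y$ and $\beta=(1-z_i)^+$. Since $\psi_i\le1/4$ to the left of $z_i$, and $h(z_i)\ge\max\{1,z_i\}$,
$$h_i(y)-y\ge h(z_i)-z_i+\tfrac34t\ge\tfrac34(\beta+t).$$
Bounding the divergence by the $\chi^2$-divergence and using (7),
$$D_{\rm KL}\le\frac{(q-q_i)^2}{q_i(1-q_i)}=\frac{y\,d_i(y)^2}{h(y)^2\,(h_i(y)-y)}\le\frac{100\,b\sigma^2}3\cdot\frac{\min\{t,w\}^2}{\beta+t}\le\frac{100\,b\eta^2}{3(\beta+w)}.$$
The last step holds because $\min\{t,w\}^2/(\beta+t)$ is largest at $t=w$. Finally, $\beta+w\ge\max\{1-a,\eta\}\ge u/2$. The divergence is therefore at most $67/Q(\eta)$.

**Proving part 3.** If $z_i=a$ then $F_i=F$, so assume $z_i>a$. Under $F$, the variable $Y=1/v$ has distribution function $y/h(y)$. It has density $\phi/h^2$ on $(y_0,\infty)$, where $\phi=h-yh'$, and possibly an atom of mass $y_0/h(y_0)$ at $y_0$. Under $F_i$ the same holds with $h_i$ and $\phi_i=h_i-y\psi_i$.

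On $(y_0,z_i)$ we have $\phi_i\ge3/4-b/4\ge1/3$. So the likelihood ratio $\mathcal L$ of $F$ to $F_i$ exists. It equals $1$ beyond $z_i$, equals $h_i/h$ at the atom, and equals $(\phi/\phi_i)(h_i/h)^2$ on $(y_0,z_i)$.

By (7), $|h_i/h-1|\le5\eta$. Moreover, $\phi-\phi_i=-d_i+y(\psi_i-h')$. Its absolute value is at most $5\eta$ to the left of $a$, and at most $5\eta+5b\sigma\le10b\sigma$ on $(a,z_i)$. Hence, almost surely,
$$|\mathcal L-1|=O(\eta)\ \text{ on }\{Y\le a\},\qquad|\mathcal L-1|=O(b\sigma)\ \text{ on }\{a<Y\le b\}.$$
Under $F_i$, the first event has probability $a/h_i(a)\le2b$. The second has probability
$$\frac b{h_i(b)}-\frac a{h_i(a)}\le b-\frac a{1+6\eta}\le w+6\eta\le7w.$$
Since $w\le b$,
$$D_{\rm KL}(F\,\|\,F_i)\le\mathbb E_{F_i}(\mathcal L-1)^2=O(b\eta^2+wb^2\sigma^2)=O(b^2\eta^2/w)=O(1/S(\eta)).$$

**Proving part 4.** In the original units, $q_i$ vanishes wherever $q$ does, and $q_i=q$ at all prices up to $\mathsf{Opt}/b$. If $\mathsf{Opt}\ge1+\eta\ge b$, this gives $q_i(1)=q(1)=1$. ∎

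### 5.2 Value-Range Hint

**Theorem 5.4.** *Let $H\ge2$, $\varepsilon\le1/400$ and $\delta\le1/10$. Suppose an algorithm makes at most $m$ queries and returns an $\varepsilon$-optimal price with probability at least $1-\delta$ for every regular distribution on $[1,H]$. Then*
$$m=\Omega\left(\varepsilon^{-2}\min\{H,\varepsilon^{-1}\}\log\tfrac1\delta+\log\log H\right).$$
*If it does so for every MHR distribution on $[1,H]$, then $m=\Omega(\varepsilon^{-2}\log\frac1\delta+\log\log H)$.*

*Proof.* We bound $m$ from below by each term separately.

**Regular.** Let $q(p)=2/(p+1)$ on $[1,H]$, with $q=1$ below $1$ and $q=0$ above $H$. This distribution is regular. On $[1,H]$ its revenue is $2-q(p)$, so $\mathsf{Opt}=2H/(H+1)\ge4/3$. Also
$$q^-=\frac2{H+1}\le\frac23,\qquad q^+\le\frac2{H+1}+2\varepsilon.$$
Thus $\mathsf Q_\varepsilon=\Omega(\varepsilon^{-2}\min\{H,\varepsilon^{-1}\})$. Apply Theorem 5.1 with $n=0$.

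**MHR.** The proof of Theorem 5.3 of Tang et al. (2026) gives, for $\varepsilon\le1/64$, two MHR distributions on $[1,2]$ with no common $\varepsilon$-optimal price and with query divergence $O(\varepsilon^2)$ at every price. Lemma A.3 gives $m=\Omega(\varepsilon^{-2}\log\frac1\delta)$.

**Scale.** Consider the uniform distributions on $[4^k,2\cdot4^k]$ for $0\le k<K$, where $K=\lfloor\log_4(H/2)\rfloor+1$. They are MHR, and their $\varepsilon$-optimal prices lie in the disjoint intervals $[0.9\cdot4^k,\,2\cdot4^k]$. Once its random seed is fixed, the algorithm has at most $2^m$ possible outputs. Its $K$ success probabilities therefore sum to at most $2^m$. Hence $m\ge\log(0.9K)$. ∎

Theorem 5.2 of Tang et al. (2026) states an $\Omega(H\varepsilon^{-2})$ bound for all $H\ge10$. By Theorem 4.2, such a bound can hold only when $H=O(1/\varepsilon)$. In their distribution $F_+$, the slope of $1/q$ changes at $p=H/2$ from $(H-4)/(2H-4)$ to $1/(2+4\varepsilon)$. That distribution is therefore regular only if $\varepsilon(H-4)\le1$.

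## A Auxiliary Lemmas

**Lemma A.1** (Bernstein and Chernoff). *Let $X$ be binomial with $n$ trials and bias $\theta$. For $\tau>0$,*
$$\Pr[|X/n-\theta|>\tau]\le2\exp\left(-\frac{n\tau^2}{2\theta(1-\theta)+2\tau/3}\right).$$
*If $n\theta\ge4N$, then $\Pr[X<N]\le e^{-N}$.*

**Lemma A.2** (Gretta and Price, 2024, with target $1/2$ and tolerance $1/10$). *Suppose $n$ coins have unknown biases $\theta_1\le\dots\le\theta_n$, with $\theta_1\le0.4$ and $\theta_n\ge0.6$. For $\beta\in(0,1/2)$, there is an algorithm that makes $O(\log n+\log\frac1\beta)$ flips and, with probability at least $1-\beta$, returns $i$ with $\theta_i<0.6$ and $\theta_{i+1}>0.4$.*

**Lemma A.3.** *Suppose an algorithm uses at most $m$ queries and $n$ samples. Suppose some event determined by its transcript has probability at least $1/4$ under $F$ and at most $\delta\le1/10$ under $F'$. Then*
$$m\sup_pD_{\rm KL}\big(\mathrm{Bern}(q(p))\,\|\,\mathrm{Bern}(q'(p))\big)+n\,D_{\rm KL}(F\,\|\,F')=\Omega\left(\log\tfrac1\delta\right),$$
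*where $q'$ gives the sale probabilities of $F'$ and the second term is omitted if $n=0$.*

*Proof.* By the chain rule, the left side is at least the divergence between the two transcript laws. By data processing, that divergence is at least $D_{\rm KL}(\mathrm{Bern}(1/4)\,\|\,\mathrm{Bern}(\delta))$. The ratio of this quantity to $\ln\frac1\delta$ is continuous and positive on $(0,1/10]$, and it tends to $1/4$ as $\delta\to0$. It is therefore bounded away from zero. ∎

## B Missing Proofs in Section 2

*Proof of Lemma 2.3.* The function $h(y)=y\,g(\mathsf{Opt}/y)$ is a perspective transform of $g$, hence convex. It is lower semicontinuous because $q$ is nonincreasing and left-continuous. At $p=\mathsf{Opt}/y$,
$$h(y)-y=\mathsf{Opt}\cdot(g(p)-1)/p.$$
This is nonnegative, and by (1) it is nonincreasing in $y$. Since $\inf h=1$ and $h(y)\ge y$, the infimum is attained at some $y^*\le1$.

The first inequality in (2) restates $\mathsf{Rev}\le\mathsf{Opt}$. For the second, $t\ge1\ge y^*$ gives $h(t)-t\le1-y^*\le1$. ∎

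*Proof of Lemma 2.4.* (a) We have $a_\eta\le y^*\le1$. The inequality $h(y)\ge y$ gives $b_\eta\le1+\eta$, and hence $w_\eta\le u_\eta$. Since $h(y)-y$ is nonincreasing, $h(y^*+\eta)\le1+\eta$, so $w_\eta\ge\eta$. Next,
$$\frac{w_\eta}{b_\eta}=1-\frac{a_\eta}{b_\eta}\le1-\frac{a_\eta}{1+\eta}\le u_\eta,$$
which gives $S(\eta)\le Q(\eta)$. The outer bounds follow from $w_\eta\ge\eta$, $\ \eta\le b_\eta\le2$ and $u_\eta\le2$.

(b) The sets $J_\eta$ increase with $\eta$, so the factors are at least $1$. By convexity, the map $y\mapsto y^*+(y-y^*)/\rho$ sends $J_{\rho\eta}$ into $J_\eta$. Therefore
$$b_{\rho\eta}-y^*\le\rho(b_\eta-y^*),\qquad y^*-a_{\rho\eta}\le\rho(y^*-a_\eta).$$
Adding these bounds $w_{\rho\eta}$. The first, with $y^*\ge0$, bounds $b_{\rho\eta}$. The second, with $y^*\le1$, bounds $u_{\rho\eta}$.

(c) Substitute (b) into the definitions of $Q$ and $S$.

(d) Let $\eta=\varepsilon/(1-\varepsilon)$ and drop this subscript. The $\varepsilon$-optimal prices are $\mathsf{Opt}/y$ for positive $y\in J_\eta$. Their sale probabilities satisfy $(1-\varepsilon)y\le y/h(y)\le y$. Hence
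$$(1-\varepsilon)b\le q^+\le b,\qquad(1-\varepsilon)a\le q^-\le a.$$
In particular, $q^+\ge(1-\varepsilon)\eta=\varepsilon$. Using $a\le1$, $b\le2$ and $w\ge\varepsilon$, we get
$$q^+=\Theta(b),\qquad1-q^-+\varepsilon=\Theta(u),\qquad w/2\le q^+-q^-+\varepsilon\le3w.$$
Thus $\mathsf Q_\varepsilon(F)=\Theta(Q(\eta))$ and $\mathsf S_\varepsilon(F)=\Theta(S(\eta))$. Since $\varepsilon\le\eta\le2\varepsilon$, part (c) finishes the proof. ∎

## C Missing Proofs in Section 3

*Proof of Claim 3.2.* By (I1), $B\ge b_\eta$, so $h(B)$ and $\kappa$ are finite. In both modes $t_x\le\kappa x$. In query mode this is because $R\le1$, and in sample mode because $h(B)\ge1$.

Fix $x\in G$, and write $\Delta=\Delta(x)$ and $V=(1-t_x)^+$. The bias $\theta=\kappa x(1-\Delta)$ satisfies
$$\theta\le\kappa x,\qquad\theta\ge(1-V)(1-\Delta)\ge1-V-\Delta.$$
Inequality (3) fails only if the fraction of heads differs from $\theta$ by more than $\tau=\kappa x(\eta+\Delta)/8$. The bounds on $\theta$ give $2\theta(1-\theta)+2\tau/3\le3\kappa x(V+\eta+\Delta)$. So the exponent in Lemma A.1 is at least
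$$\frac{n_x\,\kappa x\,(\eta+\Delta)^2}{192\,(V+\eta+\Delta)}\ge\frac{n_x\,t_x\,\eta^2}{192\,(V+\eta)}\ge L,$$
because $z^2/(V+z)$ increases in $z>0$. A union bound over the grid gives failure probability at most $2Me^{-L}=2^{-j-2}\delta$. ∎

*Proof of Claim 3.3.* Drop the subscript $\eta$. By (I1) and (I2), $B-A\le Mw$, and every grid point satisfies $x\ge B/M\ge b/M$.

In query mode, (I3) gives $t_x\ge b/(24M)$ and
$$(1-t_x)^+\le(1-x)^++16\eta\le(1-a)+(B-A)+16\eta=O(u).$$
Here we used $\eta\le w\le u$. Thus $n_x=O(L\,u/(b\eta^2))=O(L\,Q(\eta))$ at each of the $M$ grid points.

In sample mode, $t_x\ge1/M$ and $1-t_x\le(B-A)/B\le Mw/b$. Also $\eta\le w\le2w/b$. The total number of flips $N$ therefore satisfies
$$L\le N=O\left(L\,w/(b\eta^2)\right).$$
A sample completes a flip with probability $q(1/B)\ge q(1/b)\ge b/2$. By Lemma A.1, $\lceil8N/b\rceil=O(L\,S(\eta))$ samples suffice except with probability $e^{-N}\le2^{-j-2}\delta$. ∎
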